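\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Monotonicity of affine surface area]{Equations of Abreu type and convex bodies that maximize affine surface area among their convex subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the convex bodies whose affine surface area is at least that of each of their convex subsets. A smooth body with positive Gauss curvature has this property if and only if its affine mean curvature is nonnegative, and the inequality is then strict for proper subsets. An arbitrary convex body has the property if and only if it is a Hausdorff limit of smooth bodies with positive affine mean curvature. A characterization was previously available in the plane, in terms of bodies of elliptic type; we show that this class is too small in higher dimensions. The proofs use penalized second boundary value problems of Abreu type and a contact map between nested hypersurfaces that does not increase affine area.
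\end{abstract}
\maketitle

\section{Introduction}
This paper identifies the convex bodies for which affine surface area is monotone under passage to convex subsets. We approximate such a body by smooth solutions of penalized fourth order equations, in the manner of Le \cite{Le20} and Carlier--Radice \cite{CR}, and we prove a comparison theorem for the approximating bodies. The results are Theorems \ref{comp}, \ref{char} and \ref{pen} in Section \ref{main_sec}. We begin with the problem and its history.

Let $n\geq 2$ and $\theta=\frac1{n+2}$. A \emph{convex body} is a compact convex set $K\subset\R^{n+1}$ with nonempty interior. Its Gauss curvature $\kappa$ exists almost everywhere on $\p K$. The affine area measure and the affine surface area of $K$ are
\[
d\mu_K=\kappa^\theta\,dS,\qquad A(K)=\mu_K(\p K).
\]
Since $A$ vanishes on polytopes, it is not monotone under inclusion. It is upper semicontinuous, so for each convex body $C$ the problem
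\begin{equation}\label{encl}
\max\{A(L):\ L\subset C \text{ a convex body}\}
\end{equation}
has a solution. We call $K$ \emph{maximal} if $A(L)\leq A(K)$ for every convex body $L\subset K$. The maximal bodies are exactly the solutions of \eqref{encl}, as $C$ varies.

\subsection{The theorem of Winternitz and bodies of elliptic type}
We call $K$ \emph{regular} if $\p K$ is $C^\infty$ and $\kappa>0$. For a function $g$ on $S^n$, write $Q_g=\nabla^2g+gI$. If $h$ is the support function of a regular body, then $\kappa^\theta$, as a function of the normal, is
\[
\Lambda=(\det Q_h)^{-\theta}.
\]
The body is of \emph{elliptic type} if $\Lambda$ is itself a support function, that is, if $Q_\Lambda\geq0$.

Winternitz proved that ellipses are maximal; see \cite{Bl}. In all dimensions, bodies of elliptic type are maximal; see Lutwak \cite{Lu} and \cite[\S10.5]{Sch}. Schneider \cite{Sch14} proved that the inequality is then strict for proper subsets. In the plane, where \eqref{encl} governs the limit shape of convex lattice polygons, B\'ar\'any \cite{Ba} proved that the solution is unique. B\'ar\'any and Prodromou \cite{BP} showed that the maximal planar bodies are those of elliptic type, with the definition extended to nonsmooth bodies. In higher dimensions, Sheng, Trudinger and Wang \cite{STW} studied the regularity of solutions of \eqref{encl} in $\R^3$, and Giladi, Huang, Sch\"utt and Werner \cite{GHSW} estimated the maximal value. We know of no characterization of maximal bodies for any $n\geq2$.

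\subsection{Affine mean curvature}
For a regular body, let
\[
H=H_K=\tr(Q_h^{-1}Q_\Lambda).
\]
This is the affine mean curvature, normalized so that $H=n$ on the unit sphere. Where $\p K$ is the graph of a convex function $u$, with $K$ above it,
\begin{equation}\label{graphH}
U^{ij}w_{ij}=-(n+1)H,\qquad w=(\det D^2u)^{\theta-1}.
\end{equation}
Here $(U^{ij})$ is the cofactor matrix of $D^2u$. If $\p K$ moves with outer normal speed $s$, the first variation of $A$ is
\begin{equation}\label{firstvar}
(1-\theta)\int_{\p K}Hs\,dS.
\end{equation}
Thus a regular maximal body has $H\geq0$. For $n=1$ this condition is the same as elliptic type. For $n\geq2$ it controls only the trace of a matrix which elliptic type requires to be nonnegative. This leaves two questions.

\smallskip\noindent
{\bf Question 1.} Is every regular body with $H\geq0$ maximal?

\noindent
{\bf Question 2.} Which convex bodies, smooth or not, are maximal?
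\smallskip

We show that the answer to Question 1 is yes. The answer to Question 2 is the Hausdorff closure of the regular bodies with $H>0$.

\subsection{Penalized equations of Abreu type}
In \cite{CR,Le20}, a variational problem for convex functions with prescribed values outside a domain is relaxed by a penalty on a larger domain. The Euler--Lagrange equation is then a second boundary value problem for an operator of the form \eqref{graphH}. Its solutions are smooth enough for the maximum principle, and concavity shows that they converge to the constrained minimizer. A related penalization appears in Trudinger--Wang \cite{TW05}.

We use this idea at two levels. First, we replace the constraint $L\subset C$ by a penalty $\int_L\beta$, so that a smooth maximizer has $(1-\theta)H=\beta$. The penalty is essentially nonnegative, which gives the sign of $H$. Second, we prove that the penalized maximizers are smooth by approximating them locally with second boundary value problems. Two difficulties have to be overcome.
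\begin{itemize}
\item[(C1)] For graphs over a fixed domain the affine area is concave, and the sign of $H$ gives a comparison at once. A closed hypersurface is not a graph, and this argument is lost.
\item[(C2)] A penalized maximizer might contain segments. To exclude them we need a lower bound for $\det D^2u$, and hence a lower bound for the right hand side of the approximating equation. This is needed on a set that may reach the region where the penalty acts.
\end{itemize}
For (C1), let $L\subset K$. To a point $X\in\p L$ with outer normal $p$ we associate a maximum point $Y\in\p K$ of
\[
\frac{\langle p,Y-X\rangle}{\langle\nu(Y),Y-X\rangle^{n+1}},
\]
where $\nu$ is the affine conormal of $K$. The point $Y$ determines $X$. Because the exponent is $n+1$, the trace of the Hessian at the maximum involves only $H$, and the map $Y\mapsto X$ does not increase affine area when $H\geq0$. This is a contact argument of Aleksandrov--Bakelman--Pucci type, in the spirit of Cabr\'e's proof of the isoperimetric inequality \cite{Cab}.

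For (C2), we split the penalty into an upward and a downward part and impose the upward part on a slightly smaller set. On that set the gradient is too large to enter the estimate.

\smallskip\noindent
{\bf Notation.} Repeated indices are summed, $(u^{ij})=(D^2u)^{-1}$, and $|K|$ is the volume. Hessians of nonsmooth convex functions are taken in the sense of Aleksandrov, and $\p u$ is the subdifferential. Convex bodies converge in the Hausdorff metric. The letters $c,C$ in estimates denote positive constants.

Section \ref{main_sec} contains the statements and Section \ref{tools_sec} the results we quote. Section \ref{apriori_sec} treats the penalized equations, and Section \ref{contact_sec} the contact map. The theorems are proved in Section \ref{pf_sec}.

\section{Statements of the main results}\label{main_sec}
We start with a comparison theorem. The competitor $L$ need not be smooth, and the sign of $H$ is required only where $\p K$ and $\p L$ do not meet.

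\begin{thm}[Comparison of nested bodies]\label{comp}
Let $K$ be a regular body and let $L\neq K$ be a convex body. Assume that either
\begin{itemize}
\item[(i)] $L\subset K$ and $H_K\geq0$ on $\p K\setminus L$, or
\item[(ii)] $K\subset L$ and $H_K\leq0$ on $\p K\cap\inte L$.
\end{itemize}
Then $A(L)<A(K)$.
\end{thm}

\begin{rem}
Calabi \cite{Cal} proved that the second variation of affine area at a hypersurface with $H=0$ is nonpositive if $n=2$ or if the hypersurface is a graph. By Theorem \ref{comp}, an open piece of $\p K$ with $H=0$ strictly maximizes affine area among convex replacements lying on one side of it. This holds in all dimensions, without a graph assumption or a smallness condition.
\end{rem}

The next theorem answers Questions 1 and 2.

\begin{thm}[Characterization of maximal bodies]\label{char}
A regular body $K$ is maximal if and only if $H_K\geq0$. In that case $A(L)<A(K)$ for every convex body $L\subsetneq K$.

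For an arbitrary convex body $K$, the following are equivalent.
\begin{itemize}
\item[(i)] $K$ is maximal.
\item[(ii)] There are regular bodies $K_k\to K$ with $\liminf_{k\to\infty}\min H_{K_k}\geq0$.
\item[(iii)] There are regular bodies $K_k\to K$ with $H_{K_k}>0$.
\end{itemize}
\end{thm}

\begin{rem}[Maximal bodies need not be of elliptic type]
Let $Y_k=\operatorname{Re}(x_1+ix_2)^k$ on $S^n$. Then $\Delta Y_k=-\lambda_kY_k$ with $\lambda_k=k(k+n-1)$, and $|\nabla^jY_k|\leq C_jk^j$. Put $h=1+\e Y_k$, where $\theta\e(\lambda_k-n)=\frac32k^{-2}$. Since $\e=O(k^{-4})$, as $k\to\infty$ we have
\[
Q_h=I+o(1),\qquad Q_\Lambda=I+\tfrac32k^{-2}\nabla^2Y_k+o(1),\qquad H=n-\tfrac32Y_k+o(1).
\]
As $|Y_k|\leq1$ and $n\geq2$, the body is regular with $H>0$ for large $k$, hence maximal. At the point $e_1$ we have $Q_\Lambda(e_2,e_2)=-\frac12+o(1)$, so it is not of elliptic type.
\end{rem}

The approximating bodies in (ii) maximize the functional
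\[
J_\beta(M)=A(M)-\int_M\beta(X)\,dX,\qquad \beta\in C^\infty(\R^{n+1}).
\]

\begin{thm}[Regularity and convergence for the penalized problem]\label{pen}
\leavevmode
\begin{itemize}
\item[(i)] Every local maximizer $M$ of $J_\beta$ among convex bodies is regular, and $(1-\theta)H_M=\beta$ on $\p M$.
\item[(ii)] If $\beta(X)\to\infty$ as $|X|\to\infty$, then $J_\beta$ has a maximizer.
\item[(iii)] Let $C$ be a convex body and $\delta\geq0$. Let $\psi$ be smooth, zero on $C$, positive outside $C$, and tend to infinity at infinity. Let $M_N$ maximize $J_{N\psi-\delta}$. Then each sequence $N\to\infty$ has a subsequence along which $M_N$ converges to a maximizer of $A(L)+\delta|L|$ among convex bodies $L\subset C$.
\end{itemize}
\end{thm}

In particular, any smooth function tending to infinity at infinity is the affine mean curvature of some closed convex hypersurface.

\begin{rem}
Theorem \ref{comp} requires the two bodies to be nested. We do not prove that \eqref{encl} has a unique solution for every $C$, nor that the inequality is strict for nonsmooth maximal bodies.
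\end{rem}

\section{Tools used in the proofs}\label{tools_sec}
The following facts are standard; see \cite[\S10.5]{Sch} and \cite[\S2]{TW05}.

\begin{lem}[Affine area]\label{basic}
\leavevmode
\begin{itemize}
\item[(i)] The measure $\mu_K$ is invariant under volume preserving affine maps. Moreover, $A(\lambda K)=\lambda^{n(1-\theta)}A(K)$ and $A(K)\leq C(n)|K|^{n/(n+2)}$, and $A$ is upper semicontinuous.
\item[(ii)] On the graph of a convex function $u$ we have $d\mu_K=(\det D^2u)^\theta dx$. The Hessians of two convex functions agree almost everywhere on the set where the functions agree. Hence $\mu_K=\mu_L$ on $\p K\cap\p L$ if $K\cap L$ has interior points.
\item[(iii)] If convex functions $u_k$ converge to $u$ locally uniformly in a ball $B$, and $B'\Subset B$, then $\limsup_k\int_{B'}(\det D^2u_k)^\theta\leq\int_B(\det D^2u)^\theta$.
\end{itemize}
\end{lem}

Next is the solvability of the second boundary value problem, due to Chau--Weinkove \cite{CW}; see also \cite{Le16}.

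\begin{thm}[Second boundary value problem]\label{sbv}
Let $B\subset\R^n$ be a ball, $c_0\in\R$ and $G\in L^\infty(B)$. There is a unique uniformly convex $u$, belonging to $W^{4,q}(B)$ for all $q<\infty$, such that
\[
U^{ij}w_{ij}=G,\quad w=(\det D^2u)^{\theta-1}\quad\text{in }B,\qquad u=c_0,\quad w=1\quad\text{on }\p B.
\]
The norms $\|u\|_{W^{4,q}}$ and $\|w\|_{L^\infty}$ are bounded in terms of $n,q,B,c_0$ and $\|G\|_{L^\infty}$.
\end{thm}

Part (i) of the next theorem is Caffarelli's localization theorem \cite{Caf}. Part (ii) is \cite[Theorem 4.1]{TW05}, which rests on \cite{CG}.

\begin{thm}[Interior theory]\label{interior}
Let $u$ be a convex function on a ball $B$.
\begin{itemize}
\item[(i)] Suppose that $c\leq\det D^2u\leq C$ in $B$ as Monge--Amp\`ere measures, and let $\ell$ be a supporting affine function. Then $\{u=\ell\}$ is a single point or has no extreme point in $B$.
\item[(ii)] Suppose that $u$ is strictly convex and is the uniform limit of locally uniformly convex $C^4$ functions $u_k$ for which $U^{ij}w_{ij}$ is uniformly bounded. Then $(u_k)$ is bounded in $W^{4,q}_{\rm loc}(B)$ for all $q<\infty$.
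\end{itemize}
\end{thm}

The last tool is used only for condition (iii) of Theorem \ref{char}. It is the smoothing estimate of Andrews; see \cite{An96} and \cite[Theorem 15 and its proof]{An00}.

\begin{thm}[Affine normal flow]\label{flow}
Given $0<r<R$, there is $t_0>0$ with the following property. For a regular body $K\subset B_R$ containing a ball of radius $r$, the flow $\p_th=-(\det Q_h)^{-\theta}$ starting from $K$ exists on $[0,t_0]$. For $0<t_1<t_0$, the matrix $Q_h^{-1}$ and each derivative of $h$ are bounded on $S^n\times[t_1,t_0]$ independently of $K$.
\end{thm}

\section{A priori estimates for the penalized equations}\label{apriori_sec}
In this section $M$ is a local maximizer of $J_\beta$ and $X_0\in\p M$. We proceed in three stages: we reduce to a problem for graphs, approximate that problem, and bound the Hessian determinant of the approximations.

After a rigid motion, $X_0=0$ and the positive $x_{n+1}$-axis meets $\inte M$. Write
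\[
M=\{(x,z):x\in\Pi,\ u(x)\leq z\leq g(x)\},
\]
with $u$ convex and $g$ concave, and set $u=+\infty$ outside $\Pi$. Then $0\in\inte\Pi$ and $u(0)=0$. Fix $\sigma\in(0,1)$ and $r_0$ such that $u$ is $r_0$-Lipschitz on $B_{3\sigma}$. Put $r=r_0+3$ and
\[
\bar u=\sup\{\ell:\ \ell\text{ affine},\ \ell\leq u,\ |D\ell|\leq r\},\qquad E=\{\bar u=u\}.
\]
The set $E$ is compact, and $B_{3\sigma}\subset E\subset\Pi$. Furthermore,
\begin{equation}\label{slope}
|y|=r\quad\text{whenever }x\notin E\text{ and }y\in\p\bar u(x).
\end{equation}
Indeed, if $|y|<r$, we could combine the corresponding supporting function with a small multiple of an affine $\ell\leq u$ satisfying $\ell(x)>\bar u(x)$. The resulting convex combination would contradict the definition of $\bar u$.

Choose $R_0$ with $\Pi\subset B_{R_0}$, and let $R=R_0+3$ and $B=B_R$. For a large constant $a_0$, the convex function
\[
\varphi=\max\{\bar u,\ a_0(|x|^2-(R_0+2)^2)\}
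\]
equals $\bar u$ on $B_{R_0+1}$ and equals the quadratic near $\p B$. Set
\[
f(x)=-\beta(x,\varphi(x)),\qquad \A(v)=\int_B(\det D^2v)^\theta\,dx.
\]

\begin{lem}\label{reduce}
If $v$ is convex in $B$ and $v=\varphi$ in $B\setminus E$, then
\[
\A(v)-\int_Bfv\leq\A(\varphi)-\int_Bf\varphi.
\]
\end{lem}

\begin{proof}
For $0<t<1$, let $v_t=\varphi+t(v-\varphi)$ and $u_t=u+t(v-\varphi)$. On $\Pi$ we have $u_t\geq v_t$, with equality on $E$, and $u_t=u$ off $E$. Along any segment in $\Pi$, the function $u_t$ is continuous. It has a local supporting line at every interior point of the segment, supplied by $v_t$ on $E$ and by $u$ elsewhere. Thus $u_t$ is convex.

Since $v_t=u\leq g$ on $\p E$ and $v_t-g$ is convex, we have $u_t\leq g$ on $\Pi$. For small $t$, the set $M_t=\{x\in\Pi,\ u_t\leq z\leq g\}$ is therefore a convex body close to $M$. By Lemma \ref{basic}(ii) and the concavity of $\A$,
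\begin{align*}
0\geq J_\beta(M_t)-J_\beta(M)&=\A(v_t)-\A(\varphi)+\int_E\int_{\varphi}^{v_t}\beta(x,z)\,dz\,dx\\
&\geq t\Big(\A(v)-\A(\varphi)-\int_Bf(v-\varphi)\Big)-Ct^2.
\end{align*}
Divide by $t$ and let $t\to0$.
\end{proof}

\begin{lem}\label{approx}
There are uniformly convex $u_k\in C^4(B)$ with the following properties, where $G_k$ denotes the expression $\theta U^{ij}w_{ij}$ computed for $u_k$.
\begin{itemize}
\item[(i)] $u_k\to\varphi$ locally uniformly in $B$, and $G_k\to f$ uniformly on $E$.
\item[(ii)] $|Du_k|\geq r-1$ on $\p B_{R_0}$.
\item[(iii)] $G_k\geq-C$ at every point of $\overline B_{R_0}$ where $|Du_k|<r-1$, with $C$ independent of $k$.
\end{itemize}
\end{lem}

\begin{proof}
{\it Step 1: The penalized problem.} Let $d=\dist(\cdot,E)$, $\tau(s)=\max\{-1,\min\{s,1\}\}$, and $s_\pm=\max\{\pm s,0\}$. For $\delta>0$ and $N\geq1$, define
\[
G(x,z)=f(x)+\tau(s)+Nd(x)\tau(s_+)-N(d(x)-\delta)_+\tau(s_-),\qquad s=z-\varphi(x).
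\]
Consider the problem
\begin{equation}\label{penalized}
\theta U^{ij}w_{ij}=G(x,v),\quad w=(\det D^2v)^{\theta-1}\quad\text{in }B,\qquad v=\varphi,\quad w=1\quad\text{on }\p B,
\end{equation}
where $U$ is the cofactor matrix of $D^2v$. The function $G$ is bounded and Lipschitz. Freeze $v\in C(\overline B)$ in the right hand side and apply Theorem \ref{sbv}. This defines a map of $C(\overline B)$ into a compact subset of itself, which is continuous by the estimates and uniqueness in that theorem. Schauder's fixed point theorem gives a solution $v=v_{\delta,N}$. It is $C^4$ in $B$ by interior Schauder estimates.

{\it Step 2: An energy inequality.} By concavity,
\[
(\det P)^\theta\leq(\det D^2v)^\theta+\theta wU^{ij}(P_{ij}-v_{ij})\quad\text{for all }P\geq0.
\]
Take $P=D^2\varphi$, add the nonnegative singular part of the distributional Hessian of $\varphi$, and integrate by parts twice. On $\p B$ the functions $v$ and $\varphi$ equal the same constant, $U^{\nu\nu}=(v_\nu/R)^{n-1}$, and $\varphi_\nu$ is a positive constant $m$. With $s=v-\varphi$, we obtain
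\begin{equation}\label{energy}
\A(\varphi)+\int_B\big(fs+\tau(s)s\big)+N\mathcal P+\theta R^{1-n}\int_{\p B}v_\nu^{n-1}(v_\nu-m)\leq\A(v),
\end{equation}
where
\[
\mathcal P=\int_B\big(d\,\tau(s_+)s_++(d-\delta)_+\tau(s_-)s_-\big)\geq0.
\]
Now $\A(v)\leq\int_B(1+\Delta v)=|B|+\int_{\p B}v_\nu$. By convexity, the oscillation of $v$ is at most $2R\min_{\p B}v_\nu$. Since $n\geq2$, inequality \eqref{energy} yields
\begin{equation}\label{unif}
\|v\|_{L^\infty(B)}+\int_{\p B}v_\nu^n+N\mathcal P\leq C,
\end{equation}
with $C$ independent of $\delta$ and $N$.

{\it Step 3: Convergence.} Let $\delta\to0$ and $N\to\infty$ along any sequence. By \eqref{unif}, a subsequence of the solutions converges locally uniformly to a convex function $v_\infty$, and $v_\infty=\varphi$ in $B\setminus E$.

For a measurable $D\subset B$, H\"older's inequality and \eqref{unif} give $\int_D(\det D^2v)^\theta\leq C|D|^{1-n\theta}$. Together with Lemma \ref{basic}(iii), this shows that $\limsup\A(v)\leq\A(v_\infty)$.

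For $x\in\p B$ and small $t>0$, we have $v_\nu(x)\geq(v(x)-v((1-t)x))/(tR)$. Passing to the limit and then letting $t\to0$ gives $\liminf\min_{\p B}v_\nu\geq m$. Since $v_\nu^{n-1}(v_\nu-m)\geq m^{n-1}(v_\nu-m)$, the boundary term in \eqref{energy} has nonnegative lower limit. Hence, with $s=v_\infty-\varphi$,
\[
\A(\varphi)+\int_Bfs+\int_B\tau(s)s\leq\A(v_\infty).
\]
Lemma \ref{reduce} now forces $s=0$.

{\it Step 4: The gradient where the upward penalty acts.} Fix $\delta$. We claim that, for large $N$,
\begin{equation}\label{biggrad}
|Dv_{\delta,N}|\geq r-1\quad\text{on }\overline B_{R_0}\cap\{d>\delta\}.
\end{equation}
Otherwise, along a sequence $N\to\infty$, there are points $x_N\to x$ in this set with $Dv_{\delta,N}(x_N)\to y$ and $|y|\leq r-1$. We may assume that $v_{\delta,N}\to v_\delta$ locally uniformly. By \eqref{unif}, $v_\delta\leq\varphi$ off $E$, with equality on the closure of $\{d>\delta\}$. So $v_\delta$ touches $\bar u$ from below at $x\notin E$. Since $y\in\p v_\delta(x)$, it follows that $y\in\p\bar u(x)$. This contradicts \eqref{slope}.

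Finally, let $u_k=v_{1/k,N_k}$, where $N_k\geq k$ is so large that \eqref{biggrad} holds. Step 3 gives (i). Property (ii) holds for large $k$ because $E\Subset B_{R_0}$. At the points in (iii) we have $d\leq1/k$, so the last term of $G$ vanishes.
\end{proof}

The next lemma is a form of \cite[Lemmas 4.1 and 4.2]{TW05}. We give the computation because the one-sided dependence on the right hand side matters here.

\begin{lem}\label{detbounds}
Let $v\in C^4(B_R)$ be locally uniformly convex, with $U^{ij}w_{ij}=G$. Let $D\Subset B_R$ be open and $C_0\geq1$.
\begin{itemize}
\item[(i)] Let $Z=c_0+v-x\cdot Dv$. If $0<Z\leq1$ and $G\geq-C_0$ in $D$, and $Z=0$ on $\p D$, then $\det D^2v\geq cZ^{n+2}$ in $D$.
\item[(ii)] Let $\zeta=\ell-v$ with $\ell$ affine. If $\zeta>0$, $G\leq C_0$ and $\zeta+|Dv|+|D\ell|\leq C_0$ in $D$, and $\zeta=0$ on $\p D$, then $\zeta^n\det D^2v\leq C$ in $D$.
\end{itemize}
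The constants $c,C$ depend only on $n,R,C_0$.
\end{lem}

\begin{proof}
Let $\rho=\log\det D^2v$. The equation reads
\[
v^{ij}\rho_{ij}=(1-\theta)v^{ij}\rho_i\rho_j-\frac{Ge^{-\theta\rho}}{1-\theta}.
\]

(i) Let $\gamma=n+2$ and $\e=1/(4R^2)$. The function $\Phi=-\rho+\gamma\log Z+\e|x|^2$ has a maximum in $D$. We have $DZ=-D^2v\,x$ and $v^{ij}Z_{ij}=-n-x\cdot D\rho$. At the maximum, $D\rho=\gamma DZ/Z+2\e x$, and so
\begin{align*}
0\geq v^{ij}\Phi_{ij}={}&(\theta\gamma^2-\gamma)\frac{v_{ij}x_ix_j}{Z^2}+(2-4\theta)\gamma\e\frac{|x|^2}Z-\frac{n\gamma}Z\\
&+2\e v^{ii}-4(1-\theta)\e^2v^{ij}x_ix_j+\frac{Ge^{-\theta\rho}}{1-\theta}\\
\geq{}&n\e e^{-\rho/n}-\frac{n\gamma}Z-Ce^{-\theta\rho}.
\end{align*}
As $\theta<1/n$, this gives $e^{-\rho/n}\leq C/Z$ at that point. Thus $\max\Phi\leq C$.

(ii) Let $\e=C_0^{-2}$ and $\Phi=\rho+n\log\zeta+\frac\e2|Dv|^2$. At its maximum, $D\rho=-nD\zeta/\zeta-\e D^2v\,Dv$, and so
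\begin{align*}
0\geq v^{ij}\Phi_{ij}={}&\big((1-\theta)n^2-n\big)\frac{v^{ij}\zeta_i\zeta_j}{\zeta^2}+(1-2\theta)n\e\frac{D\zeta\cdot Dv}\zeta-\frac{n^2}\zeta\\
&+\e\Delta v-\theta\e^2v_{ij}v_iv_j-\frac{Ge^{-\theta\rho}}{1-\theta}\\
\geq{}&(1-\theta)n\e e^{\rho/n}-\frac C\zeta-Ce^{-\theta\rho}.
\end{align*}
Hence $e^{\rho/n}\leq C/\zeta$ at that point, and again $\max\Phi\leq C$.
\end{proof}

\section{The contact map}\label{contact_sec}
In this section $K$ is a regular body and $L$ is a convex body. We treat two cases together:
\[
\text{\emph{inner}:}\quad L\subset K,\ \ \omega=\p K\setminus L;\qquad\qquad
\text{\emph{outer}:}\quad K\subset L,\ \ \omega=\p K\cap\inte L.
\]
In both cases $\omega$ is open in $\p K$, and $\p K\setminus\omega=\p K\cap\p L$.

The affine conormal $\nu(Y)$ is $\kappa(Y)^{-\theta}$ times the outer unit normal at $Y\in\p K$. On the graph of $u$, with $K$ above it,
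\begin{equation}\label{conormal}
\nu=(\det D^2u)^{-\theta}(Du,-1).
\end{equation}
The covector $\nu$ and the function $H$ are invariant under volume preserving affine maps, and we use such coordinates freely.

For $X\in\p L$, an outer normal $p$ of $L$ at $X$, and $Y\in\p K$, put
\[
a=\langle p,Y-X\rangle,\qquad b=\langle\nu(Y),Y-X\rangle,\qquad \Psi_{X,p}(Y)=\log|a|-(n+1)\log|b|.
\]
We say that $(X,p)$ is \emph{attached} to $Y\in\omega$ if $Y$ is a critical point of $\Psi_{X,p}$, and $a,b$ are both positive in the inner case, or both negative in the outer case.

\begin{lem}\label{map}
Each $Y\in\omega$ has exactly one attached pair $(X,p)$ with $|p|=1$. The point $X=T(Y)$ is locally Lipschitz in $Y$, and $p$ is continuous in $Y$.
\end{lem}

\begin{proof}
Choose coordinates $(x,z)$ in which $Y=0$ and $\p K$ is locally the graph of $u$, with
\[
u(0)=0,\quad Du(0)=0,\quad D^2u(0)=I,\quad D(\det D^2u)(0)=0.
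\]
The last condition says that the $z$-axis is the affine normal. These coordinates are unique up to an orthogonal transformation of $x$, and locally they can be chosen to depend smoothly on $Y$.

Let $L^Y=L\cap\{z>0\}$ in the inner case; this is all of $L$, because $K$ is strictly convex and $Y\notin L$. Let $L^Y=L\cap\{z<0\}$ in the outer case. The projective map $(\xi,t)=(x/z,1/z)$ takes $L^Y$ to a convex set. Define
\[
F_Y=t-\tfrac{n+1}2|\xi|^2.
\]
This function attains its maximum on $L^Y$. In the outer case this is because $F_Y\leq1/z\to-\infty$ as $z\to0^-$.

Let $X=(x_0,z_0)\in L^Y$ have projective coordinates $(\xi_0,t_0)$. By \eqref{conormal}, $b=z_0$, and the gradient of $\log|b|$ at $Y$ in the graph coordinates is $-\xi_0$. If $p$ is an outer normal at $X$ and $a\neq0$, write
\[
\frac{\langle p,(x,z)-X\rangle}{a}=1+p'\cdot x+p''z.
\]
Then $Y$ is critical exactly when $p'=-(n+1)\xi_0$. Dividing by $z$ and keeping track of signs, we find that $X$ belongs to an attached pair exactly when it maximizes $t-(n+1)\xi_0\cdot\xi$ on $L^Y$. (In the outer case we use that a hyperplane which supports $L$ near $X$ supports $L$.) By the concavity of $F_Y$ in $(\xi,t)$, this is equivalent to $X$ maximizing $F_Y$ on $L^Y$. The coefficients $p',p''$ are then continuous functions of $X$.

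At such a maximizer, for all points of $L^Y$,
\[
F_Y(X)-F_Y=\Gamma+\tfrac{n+1}2|\xi-\xi_0|^2,\qquad \Gamma:=t_0-t+(n+1)\xi_0\cdot(\xi-\xi_0)\geq0.
\]
So the maximizer is unique. Moreover,
\begin{equation}\label{growth}
F_Y(T(Y))-F_Y(X')\geq c|X'-T(Y)|^2
\end{equation}
for $X'$ in any compact subset of $L^Y$.

For $Y,Y'$ in a small neighborhood in $\omega$, the maximizers lie in a fixed compact convex subset of $L$ on which $|z|$ is bounded below. The constant in \eqref{growth} is uniform there, and $F_Y-F_{Y'}$ has Lipschitz constant at most $C|Y-Y'|$. Adding \eqref{growth} for $Y$ and $Y'$ gives
\[
2c|T(Y)-T(Y')|^2\leq C|Y-Y'|\,|T(Y)-T(Y')|.\qedhere
\]
\end{proof}

Let $\Sigma$ be the set of $Y\in\omega$ at which the Hessian of $\Psi_{X,p}$, for the attached pair, is nonpositive in the inner case, or nonnegative in the outer case. It is relatively closed in $\omega$.

\begin{lem}\label{cover}
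The set $T(\Sigma)$ contains $\mu_L$-almost every point of $\p L\setminus\p K$. In the inner case, let $X\in\p L\cap\inte K$ have outer normal $p$. Then every maximum point $Y$ of $a/b^{n+1}$ on $\p K$ satisfies $Y\in\Sigma$ and $T(Y)=X$.
\end{lem}

\begin{proof}
In the inner case, $b>0$ on $\p K$ and the maximum of $a/b^{n+1}$ is positive. At a maximum point $a>0$, so $Y\notin L$. Thus $(X,p)$ is attached to $Y$, and $Y\in\Sigma$.

In the outer case, it suffices to consider $X\in\p L\setminus K$ at which $\p L$ is twice differentiable with positive curvature. The tangent plane there meets $L$ only at $X$, so $a<0$ on $K$. The set $\{Y\in\p K:b<0\}$ is open and nonempty, and $\Psi_{X,p}\to+\infty$ at its boundary. Let $Y$ be a minimum point in this set. If $Y$ were on $\p L$, the tangent plane of $K$ at $Y$ would support $L$, giving $b\geq0$. Hence $Y\in\omega$, and then $Y\in\Sigma$ and $T(Y)=X$.
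\end{proof}

Let $j(Y)$ be the Jacobian of $T$ with respect to the measures $\mu_K$ and $\mu_L$. We set $j(Y)=0$ if $T$ is not differentiable at $Y$, or if $\p L$ is not twice differentiable at $T(Y)$. By the area formula,
\begin{equation}\label{areaformula}
\mu_L(T(\Sigma'))\leq\int_{\Sigma'}j\,d\mu_K\quad\text{for every Borel set }\Sigma'\subset\Sigma.
\end{equation}
The following estimate is the heart of the comparison theorem. Here $b$ is evaluated at $X=T(Y)$.

\begin{lem}\label{jac}
For $Y\in\Sigma$ we have $(1-\theta)bH\leq n$ and
\[
j(Y)\leq\Big(1-\frac{1-\theta}n\,bH(Y)\Big)^n.
\]
Suppose that $bH(Y)\geq0$ and $j(Y)=1$, and choose coordinates in which $T(Y)-Y$ is vertical and $\p K$ is locally the graph of a convex function. Then, at $Y$, we have $D^2w=0$ and
\[
d(T(Y)-Y)=(T(Y)-Y)\,d\log w.
\]
\end{lem}

\begin{proof}
Since $a,b\neq0$, we can choose coordinates with $Y=0$ and $T(Y)=(0,\eta)$, in which $K$ lies above the graph of $u$ near $Y$, and $L$ lies above its supporting plane at $T(Y)$. Here $\eta>0$ in the inner case and $\eta<0$ in the outer case. By \eqref{conormal}, $b=\eta(\det D^2u(0))^{-\theta}$.

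For a pair consisting of a point $(x,z)$ and a normal $p=(\pi,-1)$, and for the point $(y,u(y))\in\p K$, put
\[
a_1=z+\pi\cdot(y-x)-u(y),\qquad b_1=z-u(y)+Du(y)\cdot(y-x).
\]
Since $(n+1)\theta=1-\theta$, we have
\[
\Psi=\log|a_1|-(n+1)\log|b_1|-\log w(y).
\]
The critical point equation is therefore
\begin{equation}\label{crit}
\frac{\pi-Du(y)}{a_1}-(n+1)\frac{D^2u(y)(y-x)}{b_1}=\frac{Dw(y)}{w(y)}.
\end{equation}
At $x=y=0$ we have $a_1=b_1=\eta$, and \eqref{crit} gives $\pi-Du=\eta Dw/w$. Using this relation, the Hessian of $\Psi$ in $y$ at this point is
\[
-\frac{n+2}{\eta}\,\mathcal N,\qquad\text{where}\quad \mathcal N=D^2u+\theta\eta\frac{D^2w}{w}.
\]
In both cases, the condition $Y\in\Sigma$ thus means that $\mathcal N\geq0$. By \eqref{graphH},
\begin{equation}\label{traceN}
u^{ij}\mathcal N_{ij}=n+\theta\eta\frac{U^{ij}w_{ij}}{(\det D^2u)^\theta}=n-(1-\theta)bH.
\end{equation}
This proves the first assertion.

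Now assume that $j(Y)>0$. Near $T(Y)$, write $\p L$ as the graph of a convex function $v$, which is twice differentiable at $0$. Write $T(y,u(y))=(x,v(x))$ with $x=x(y)$, and let $\pi(y)\in\p v(x(y))$ be the slope of the attached plane. At $y=0$ we have
\[
d\pi=D^2v\,dx,\qquad da_1=(\pi-Du)\cdot dy=\eta\,d\log w.
\]
Differentiate \eqref{crit} at $y=0$. The terms containing $Dw\otimes Dw$ cancel, and we get
\begin{equation}\label{lin}
\big(\theta D^2v+(1-\theta)D^2u\big)\,Dx=\mathcal N.
\end{equation}
By the concavity of $\log\det$, the matrix in parentheses has determinant at least $(\det D^2v)^\theta(\det D^2u)^{1-\theta}$. Consequently,
\[
j(Y)=\frac{(\det D^2v)^\theta}{(\det D^2u)^\theta}\,|\det Dx|\leq\frac{\det\mathcal N}{\det D^2u}\leq\Big(\frac{u^{ij}\mathcal N_{ij}}n\Big)^n.
\]
The estimate follows from \eqref{traceN}.

If $bH\geq0$ and $j=1$, equality holds at each step. Then $D^2v=D^2u=\mathcal N$, so $D^2w=0$, and $Dx=I$ by \eqref{lin}. The differential of $T(Y)-Y=(x-y,\,v(x)-u(y))$ is then $(0,\eta\,d\log w)$.
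\end{proof}

\section{Proofs of the main theorems}\label{pf_sec}

\begin{proof}[Proof of Theorem \ref{comp}]
{\it Step 1: The inequality.} In both cases the hypothesis gives $bH\geq0$ on $\omega$. By Lemma \ref{cover}, inequality \eqref{areaformula} and Lemma \ref{jac},
\begin{equation}\label{chain}
\mu_L(\p L\setminus\p K)\leq\int_\Sigma j\,d\mu_K\leq\mu_K(\Sigma)\leq\mu_K(\omega).
\end{equation}
The two measures agree on $\p K\cap\p L$. Hence $A(L)\leq A(K)$.

{\it Step 2: The case of equality.} Suppose that $A(L)=A(K)$. Since $L\neq K$, the set $\omega$ is not empty; let $\omega_0$ be one of its components. Equality in \eqref{chain} shows that almost every $Y\in\omega_0$ lies in $\Sigma$ and has $j(Y)=1$.

By Lemma \ref{jac}, the direction of the nonzero vector $T(Y)-Y$ has zero derivative almost everywhere. It is locally Lipschitz, hence constant on $\omega_0$. Choose coordinates in which this direction is upward in the inner case and downward in the outer case. The sign of $b$ shows that $\omega_0$ is the graph of the lower boundary function $u$ of $K$ over a bounded, connected, open set $D\subset\R^n$. Lemma \ref{jac} then shows that $w$ is affine on $D$ and that
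\[
T(Y)=Y+\lambda w\,e_{n+1}\quad\text{on }\omega_0.
\]
The constant $\lambda$ is positive in the inner case and negative in the outer case.

The affine extension of $w$ attains its positive maximum over $\overline D$ at some $y_*\in\p D$. Let $Y_*\in\p K$ be a limit of points of $\omega_0$ whose projections tend to $y_*$. By \eqref{conormal}, $w=|\langle\nu,e_{n+1}\rangle|^{n+1}$, so the tangent plane at $Y_*$ is not vertical. Also $Y_*\notin\omega$, because $\omega_0$ is relatively closed in $\omega$ and $y_*\notin D$.

The attached planes have slopes $Du+\lambda Dw$, which stay bounded as we approach $Y_*$. Therefore $X_*=Y_*+\lambda w(y_*)e_{n+1}$ is the lowest point of $L$ on its vertical line. In the inner case, $Y_*$ lies strictly below $X_*$, so $Y_*\notin L$. In the outer case, $Y_*$ lies strictly between $X_*$ and an interior point of $K$, so $Y_*\in\inte L$. Either way $Y_*\in\omega$, which is a contradiction.
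\end{proof}

\begin{proof}[Proof of Theorem \ref{pen}]
(i) Fix $X_0\in\p M$ and use the notation of Section \ref{apriori_sec}. Let $u_k$ be given by Lemma \ref{approx}. For large $k$, these functions are $(r_0+1)$-Lipschitz on $B_{2\sigma}$.

{\it Step 1: Lower bound for the Hessian determinant.} Let
\[
Z_k=\sigma+u_k-u_k(0)-x\cdot Du_k.
\]
By convexity $Z_k\leq\sigma<1$. Suppose that $y=Du_k(x)$ satisfies $|y|\geq r-1=r_0+2$. The tangent plane at $x$ lies below $u_k$ at the point $\sigma y/|y|$, so
\[
Z_k(x)\leq\sigma+u_k(\sigma y/|y|)-u_k(0)-\sigma|y|\leq\sigma(1+r_0-|y|)+o(1)<0
\]
for large $k$. By Lemma \ref{approx}(ii) and (iii), the set $B_{R_0}\cap\{Z_k>0\}$ is compactly contained in $B_{R_0}$, and $G_k\geq-C$ on it. Also, $Z_k\geq\sigma-2(r_0+1)|x|$ on $B_{2\sigma}$. Lemma \ref{detbounds}(i) gives
\begin{equation}\label{lower}
\det D^2u_k\geq c\quad\text{in a fixed neighborhood of }0.
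\end{equation}

{\it Step 2: Strict convexity.} Let $F$ be the intersection of $M$ with a supporting hyperplane, and take $X_0$ to be an exposed point of $F$. In our coordinates the hyperplane is the graph of a linear function $\ell$. There is a linear function $\ell_1$ that is negative on $\{u=\ell\}\setminus\{0\}$. Choose $\e>0$ with $\ell_1+\e<0$ on $\{u=\ell\}\cap\p B_\sigma$. For small $t>0$, the affine function $\ell_2=\ell+t(\ell_1+\e)$ satisfies
\[
\ell_2<u\quad\text{on }\p B_\sigma,\qquad \ell_2(0)>u(0).
\]
The functions $G_k$ are uniformly bounded on $B_\sigma\subset E$. Lemma \ref{detbounds}(ii), applied in $B_\sigma\cap\{u_k<\ell_2\}$, gives $\det D^2u_k\leq C$ in a fixed neighborhood of $0$.

Together with \eqref{lower} and the weak continuity of Monge--Amp\`ere measures, this yields $c\leq\det D^2u\leq C$ near $0$. As $0$ is an extreme point of $\{u=\ell\}$, Theorem \ref{interior}(i) shows that $F=\{X_0\}$. Thus $M$ is strictly convex.

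{\it Step 3: Smoothness.} Let $X_0\in\p M$ be arbitrary again. By Step 2 and Theorem \ref{interior}(ii), $(u_k)$ is bounded in $W^{4,q}_{\rm loc}(B_\sigma)$ for all $q<\infty$. By \eqref{lower} and Lemma \ref{approx}(i), the limit $u$ is uniformly convex near $0$ and solves
\[
\theta U^{ij}w_{ij}=-\beta(x,u)
\]
there. Schauder estimates, applied alternately to this equation and to $\det D^2u=w^{1/(\theta-1)}$, show that $u$ is smooth. By \eqref{graphH}, $(1-\theta)H=\beta$.

\smallskip
(ii) Small balls have $J_\beta>0$. As $J_\beta$ is upper semicontinuous, it is enough to show that $\{J_\beta\geq c\}$ is compact for each $c>0$. We have
\[
A(M)\leq C|M|^{n/(n+2)},\qquad \int_M\beta\geq|M|-C,\qquad \int_M\beta\geq-C|M|.
\]
So the bodies in this set satisfy $C^{-1}\leq|M|\leq C$ and $\int_M\beta\leq C$.

Suppose that $M$ contains a point $X$ with $|X|>4R$. The sets $(1-s)(M\cap B_R)+sX$, for multiples $s\in[0,\frac12]$ of $2R/|X|$, are disjoint subsets of $M$. Hence $|M\cap B_R|\leq CR|M|/|X|$. If the bodies were not uniformly bounded, their volume would therefore leave every fixed ball along a sequence, and $\int_M\beta$ would be unbounded. Compactness now follows from the Blaschke selection theorem.

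\smallskip
(iii) For every convex body $L\subset C$ and $N\geq1$,
\[
J_{\psi-\delta}(M_N)\geq J_{N\psi-\delta}(M_N)\geq A(L)+\delta|L|.
\]
Take $L$ to be a ball. The proof of (ii) shows that the $M_N$ lie in a compact family, and then $N\int_{M_N}\psi$ is bounded. Any limit $M$ is therefore a convex body contained in $C$. By upper semicontinuity, $A(M)+\delta|M|\geq A(L)+\delta|L|$ for all $L\subset C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Let $K$ be regular. If $H<0$ somewhere, a small inward deformation supported there increases $A$, by \eqref{firstvar}. If $H\geq0$, Theorem \ref{comp}(i) applies. This proves the first part. For a general convex body, (iii) obviously implies (ii). We may assume that $0\in\inte K$.

{\it Step 1: (i) implies (ii).} Let $K$ be maximal and $\delta>0$. Then $K$ is the only maximizer of $A(L)+\delta|L|$ among convex bodies $L\subset K$. Apply Theorem \ref{pen} with $C=K$. The bodies $M_N$ are regular, converge to $K$, and satisfy
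\[
(1-\theta)H_{M_N}=N\psi-\delta\geq-\delta.
\]
Take $\delta=1/k$ and $N=N(k)$ large.

{\it Step 2: (ii) implies (i).} Let $H_{K_k}\geq-\delta_k$, where $0\leq\delta_k\to0$. Let $L\subset K$ and $0<\lambda<1$. There are $d,R>0$ such that $\lambda L+B_d\subset K_k\subset B_R$ for large $k$. We use the inner case of Section \ref{contact_sec} for the pair $\lambda L\subset K_k$. The constants below do not depend on $k$.

Let $X\in\p(\lambda L)$ have outer unit normal $p$. The integral of $1/\kappa$ over $S^n$ is the surface area of $K_k$, which is bounded. So there is $Y'\in\p K_k$ with $\kappa(Y')\geq c$ whose unit normal is within $d/(4R)$ of $p$. At $Y'$ we have $a\geq d/2$ and $b\leq C$. Since $a\leq2R$ everywhere, every maximum point of $a/b^{n+1}$ satisfies $b\leq C_1$.

By Lemma \ref{cover}, $T$ maps $\Sigma\cap\{b\leq C_1\}$ onto $\p(\lambda L)$. Inequality \eqref{areaformula} and Lemma \ref{jac} give
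\[
A(\lambda L)\leq(1+C_1\delta_k)^nA(K_k).
\]
Let $k\to\infty$, use upper semicontinuity, and then let $\lambda\to1$. We obtain $A(L)\leq A(K)$.

{\it Step 3: (ii) implies (iii).} Let $K_k(t)$, $0\leq t\leq t_0$, be the flow of Theorem \ref{flow} starting from $K_k$. Along the flow, $\p_th=-\Lambda$ and $\p_t\Lambda=\theta\Lambda H$. Write $(Q^{ij})=Q_h^{-1}$ and $S=Q_h^{-1}Q_\Lambda$. Differentiating $H=\tr S$ gives
\begin{equation}\label{Hevol}
\p_tH=\theta\Lambda Q^{ij}\nabla_{ij}H+2\theta Q^{ij}\nabla_i\Lambda\nabla_jH+\theta H^2+\tr(S^2).
\end{equation}
The eigenvalues of $S$ are real, so the last two terms are nonnegative. Hence $\min H$ is nondecreasing in $t$.

By Theorem \ref{flow}, a subsequence of these flows converges smoothly on compact subintervals of $(0,t_0]$. The limit is a flow $K(t)\subset K$ of regular bodies with $H\geq0$. At a minimum point of $\Lambda$ we have $Q_\Lambda>0$, so $H$ cannot vanish identically at any time. The strong maximum principle for \eqref{Hevol} now gives $H>0$ for all $t\in(0,t_0]$.

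Finally, fix $\e>0$. For large $k$, every point of $(1-\e)K$ is the center of a ball of radius $c\e$ contained in $K_k$. Comparison with shrinking spheres shows that $(1-\e)K\subset K(t)$ for all small $t$. Thus $K(t)\to K$ as $t\to0$, which proves (iii).
\end{proof}

\end{document}
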